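\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\parindent 0mm
\setlength{\parskip}{0.6\baselineskip}

\begin{center}
{\large\bf Strange quark condensate from Borel-summed\\ QCD sum rules and positivity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
The five-loop series used to extract $R_{su}=\langle\bar ss\rangle/\langle\bar qq\rangle$ from scalar and pseudoscalar sum rules is shown to be well past its smallest term. The renormalon responsible, known from the large-$\beta_0$ limit, is normalized here in full QCD. It makes $R_{su}$ ambiguous by $\pm0.24$ unless a summation prescription is given. We adopt the principal value, and bound the condensate from both sides with two integration kernels of opposite, definite sign. Above $1.6\;\mbox{GeV}^2$ only the positivity of the spectral functions is used, with no resonance model and no continuum threshold. The result is $R_{su}(2\;\mbox{GeV})=0.96\pm0.08$, with half the error of the direct lattice determination. The correction to the kaon Gell-Mann--Oakes--Renner relation is $\delta_K=0.29\pm0.03$. The divergent terms of the series account for the difference from the earlier five-loop value $R_{su}=0.6\pm0.1$.

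\section{Introduction}

The breaking of flavour $SU(3)$ by the QCD vacuum is measured by the ratio $R_{su}=\langle\bar ss\rangle/\langle\bar qq\rangle$, with $q=u,d$. This ratio is an input to most sum rules for strange hadrons, and it fixes a contact term of the chiral Lagrangian \cite{GL,JAMIN}. Its value is still unsettled; see the compilation in \cite{HHS}. Dominguez, Nasrallah and Schilcher \cite{DNS} obtained $0.6\pm0.1$ from five-loop Finite Energy Sum Rules (FESR), at a fixed strange quark mass of about 80 MeV. A later analysis of the pseudoscalar channel \cite{BORDES} implies a still smaller value. An average of sum rule results is $0.66\pm0.10$ \cite{HHS}, and heavy baryon mass splittings give $0.74\pm0.03$ \cite{ANN}. In contrast, lattice QCD gives $1.08\pm0.16$ from the quark propagator \cite{LAT1}. Lattice heavy-strange correlators give $\langle\bar ss\rangle=-(296\pm11\;\mbox{MeV})^3$ \cite{LAT2}, which corresponds to $1.14\pm0.13$.

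Jamin \cite{JAMIN} warned that the sum rules for the correlators at zero momentum receive very large radiative corrections. In the large-$\beta_0$ limit, Broadhurst, Kataev and Maxwell \cite{BKM} found a renormalon at $u=1$ in the scalar correlator, and connected it with the constant term and hence with the condensate. Jamin and Miravitllas \cite{JM} studied it further and recommended avoiding quantities that contain it. To our knowledge its strength in full QCD has not been computed, and no determination of $R_{su}$ has allowed for it. A second difficulty is that the spectral functions are poorly known in the resonance region. The kernel of \cite{DNS} suppresses this region, but it changes sign there, so the remainder must still be modelled.

In this paper we address both problems. We compute the residue of the renormalon from the five-loop correlator and sum the associated divergence in closed form. We then construct two kernels for which the unknown hadronic remainder has a known sign. This brackets $R_{su}$ within $\pm0.034$, and the total uncertainty is $\pm0.08$. The inequalities are exact. As in any sum rule, the errors from truncating the operator product expansion (OPE) are estimates. All numbers were obtained by hand from the formulas given below.

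\section{Low energy theorem}

Let $\psi$ and $\psi_5$ be the correlators of the divergences of the strangeness-changing vector and axial-vector currents,
\begin{equation}
\psi_{(5)}(Q^2)=i\int d^4x\,e^{iqx}\langle T\,j_{(5)}(x)\,j^\dagger_{(5)}(0)\rangle\,,\qquad
j_{(5)}=(m_s\mp m_q)\,\bar s\,i(\gamma_5)\,q\,,
\end{equation}
where $Q^2=-q^2$ and isospin symmetry is assumed. In terms of minimally subtracted condensates the Ward identities read \cite{BROAD,JAMIN}
\begin{equation}
\psi_{(5)}(0)=-(m_s\mp m_q)\,\big(\langle\bar ss\rangle\mp\langle\bar qq\rangle\big)\,.\label{ward}
\end{equation}
With $r=m_s/m_q$ and $\eta=(r+1)^2/(r-1)^2$ we form the average
\begin{equation}
\Psi=\tfrac12(\psi_5+\eta\,\psi)\,,\qquad
\Psi(0)=-\sqrt\eta\,\big(m_s\langle\bar ss\rangle-m_q\langle\bar qq\rangle\big)\,.\label{avg}
\end{equation}
Both terms carry the overall factor $m_+^2=(m_s+m_q)^2$. Contributions odd under $q\to\gamma_5q$, $m_q\to-m_q$ therefore cancel in the short-distance expansion of $\Psi$. These include the direct one-instanton term, which is important in each channel separately \cite{INST}.

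Let $\rho=\mbox{Im}\,\Psi/\pi\geq0$, and let ${\cal L}$ be the Laplace (Borel) operator. It annihilates polynomials and satisfies
\begin{equation}
{\cal L}\,\frac1{s+Q^2}=e^{-s/M^2}\,,\qquad
{\cal L}\,(Q^2)^{\delta-1}=\frac{(M^2)^\delta}{\Gamma(1-\delta)}\,.\label{lap}
\end{equation}
The twice subtracted dispersion relation gives the sum rule \cite{NAR}
\begin{equation}
G(M^2)\equiv{\cal L}\,\frac{\Psi}{Q^2}=\Psi(0)-\int_0^\infty\frac{ds}{s}\,e^{-s/M^2}\rho(s)\,,\label{G}
\end{equation}
together with
\begin{equation}
\frac{dG}{dM^2}=-F\,,\qquad F\equiv{\cal L}\,\Psi''=\frac1{M^4}\int_0^\infty ds\,e^{-s/M^2}\rho(s)\,.\label{ode}
\end{equation}
Equation (\ref{G}) determines $\Psi(0)$ only as well as the OPE defines $G$. We now examine this point.

In three-flavour perturbative QCD (PQCD), the five-loop result \cite{BCK} can be written as \cite{JM}
\begin{equation}
Q^2\Psi''=\frac{3\,\hat m^2}{8\pi^2}\,(2\beta_0a)^g\,
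\big[1+5.4568\,a+24.287\,a^2+122.10\,a^3+748.09\,a^4\big]\,.\label{pt}
\end{equation}
Here $a=\alpha_s(Q^2)/\pi$, $\beta_0=9/4$, $g=8/9$, and $\hat m$ is the invariant mass corresponding to $m_+$. It is convenient to use the coupling of \cite{JM} whose running is known exactly. We define its inverse $y$ by
\begin{equation}
y-b\ln y=\ln\frac{Q^2}{\Lambda^2}\,,\qquad b=\frac{64}{81}\,,\label{y}
\end{equation}
with $\Lambda$ the $\overline{MS}$ scale. Integrating the five-loop $\beta$-function, whose coefficients are $9/4$, $4$, $10.060$, $47.228$ and $127.32$, gives
\begin{equation}
\beta_0a=y^{-1}\big(1+0.2589\,y^{-2}+0.6747\,y^{-3}+0.5939\,y^{-4}+\dots\big)\,.
\end{equation}
Then $Q^2\Psi''=C\sum_nh_ny^{-g-n}$, where $C=3\cdot2^g\,\hat m^2/(8\pi^2)$ and $h_n=1$, $2.4252$, $5.0276$, $12.505$, $36.393$.

From now on $y$ is evaluated at $M^2$, and $\theta=M^2\,d/dM^2$. By Eq.~(\ref{lap}), $F$ is obtained by applying $1/\Gamma(1-\theta)$ to this series. Using $\theta\,y^{-p}=-p\,y^{-p}/(y-b)$ we find
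\begin{equation}
F|_{PQCD}=C\sum_nf_n\,y^{-g-n}\,,\qquad
f_n=1,\;\;2.9383,\;\;6.9760,\;\;12.214,\;\;16.97\,.\label{f}
\end{equation}
Write $G|_{PQCD}=-C\Lambda^2e^y\,T(y)$ and $\nu=g+b=136/81$. Since $M^2=\Lambda^2e^yy^{-b}$, Eq.~(\ref{ode}) becomes, to all orders,
\begin{equation}
T+\frac{dT}{dy}=\sum_nS_n\,y^{-\nu-n}\,,\qquad S_n=f_n-b\,f_{n-1}\,,
\end{equation}
with $f_{-1}=0$. This has a unique solution as a series in $y^{-\nu-n}$,
\begin{equation}
T=\sum_n\Gamma(\nu+n)\,N_n\,y^{-\nu-n}\,,\qquad
N_n=\sum_{k=0}^n\frac{S_k}{\Gamma(\nu+k)}\,,
\end{equation}
whose Borel representation is
\begin{equation}
T=\int_0^\infty du\;e^{-uy}\,\frac{B(u)}{1-u}\,,\qquad
B(u)=\sum_n\frac{S_n\,u^{\nu+n-1}}{\Gamma(\nu+n)}\,.\label{borel}
\end{equation}
We make the standard assumption that singularities at positive $u$ correspond to operators in the OPE \cite{BENEKE}. There is no gauge invariant operator of dimension two, so $B(u)$, which describes $F$, is regular for $0<u<2$. This is seen explicitly at large $\beta_0$ \cite{JM}. The integrand of Eq.~(\ref{borel}) then has a simple pole at $u=1$, of strength $N=B(1)$. The same type of formula normalizes the renormalon of the heavy quark pole mass \cite{HOANG}.

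From Eq.~(\ref{f}), $S_n=1$, $2.148$, $4.654$, $6.702$, $7.322$. The successive approximations to $N$ are
\begin{equation}
N_n=1.105,\;\;2.519,\;\;3.663,\;\;4.110,\;\;4.215\,,
\end{equation}
so that $N=4.2\pm0.1$, the error being the last increment. Passing above or below the pole gives $G$ the imaginary part $\pm\pi C\Lambda^2N$. This is independent of $M^2$, and in Eq.~(\ref{G}) it can only be compensated by $\Psi(0)$. With the usual convention of dividing by $\pi$, the ambiguity is
\begin{equation}
\delta\Psi(0)=\pm\,C\Lambda^2N\,.\label{amb}
\end{equation}
It amounts to a shift of each condensate by a term proportional to its own quark mass times $\Lambda^2$. The shift vanishes in the chiral limit, but it is of the same chiral order as $R_{su}-1$.

Minimal subtraction alone thus does not define $R_{su}$. We complete the definition by taking the principal value (PV) in Eq.~(\ref{borel}), as has been done for the pole mass and the gluon condensate \cite{PV}. The PV sum obeys Eq.~(\ref{ode}), so the resulting $\Psi(0)$ does not depend on $M^2$. No new scale is introduced.

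\section{The ratio $R_{su}$}

In \cite{DNS} the ratio was extracted from $\psi(0)/\psi_5(0)$. Since $r$ is now known to half a percent, it is better to normalize to the pion. Define the corrections to the Gell-Mann--Oakes--Renner (GMOR) relations by
\begin{equation}
-2m_q\langle\bar qq\rangle=f_\pi^2M_\pi^2(1-\delta_\pi)\,,\qquad
\psi_5(0)=2f_K^2M_K^2(1-\delta_K)\,.\label{gmor}
\end{equation}
Equation (\ref{avg}) then gives, without approximation,
\begin{equation}
R_{su}=\frac1r+\frac{\Psi(0)}{\cal N}\,,\qquad
{\cal N}=\tfrac12\sqrt\eta\;r\,f_\pi^2M_\pi^2\,(1-\delta_\pi)\,.\label{R}
\end{equation}
With the inputs of Section 5, ${\cal N}=2.227\times10^{-3}\;\mbox{GeV}^4$ and $C\Lambda^2N=0.55\times10^{-3}\;\mbox{GeV}^4$. Including the small accompanying shift of $\langle\bar qq\rangle$, Eq.~(\ref{amb}) becomes
\begin{equation}
\delta R_{su}=\pm\,0.24\,.\label{ambR}
\end{equation}
This exceeds the error of every value of $R_{su}$ from the literature listed in the Introduction.

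No choice of kernel removes the ambiguity. A kernel that isolates $\psi_{(5)}(0)$ must equal one at $s=0$, and so it transmits a constant unchanged. The effect is visible in the formulas of \cite{DNS}. Evaluating their Eqs.~(29)--(33) with their pseudoscalar kernel, at $s_0=4\;\mbox{GeV}^2$ and with our inputs, the contributions from one to five loops are
\begin{equation}
\delta_5|_{PQCD}=-\,(0.29+0.28+0.35+0.43+0.56)\times10^{-3}\;\mbox{GeV}^4\,.\label{div}
\end{equation}
The smallest term is the second. The three that follow lower $R_{su}$ by $0.6$, or by about $0.4$ at the quark mass used in \cite{DNS}. The upper bound on $m_s$ derived there from $R_{su}\geq0$ rests on the same terms, and so it depends on the order of truncation.

For later use we recall the one-loop chiral relation \cite{GL,JAMIN}
\begin{equation}
R_{su}=1+3\mu_\pi-2\mu_K-\mu_\eta+\frac{8(M_K^2-M_\pi^2)}{f_\pi^2}\,(2L_8^r+H_2^r)\,,\label{chpt}
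\end{equation}
where $\mu_P=M_P^2\ln(M_P^2/M_\rho^2)/(32\pi^2f_\pi^2)$ and the couplings are taken at the scale $M_\rho$. The contact term $H_2^r$ inherits the prescription chosen for the condensate.

\section{Laplace QCD Sum Rules}

Let $z=s/M^2$ and consider the kernels
\begin{equation}
\Delta(s)=e^{-z}\sum_kd_k\,z^k\,,\qquad d_0=1\,.
\end{equation}
Write $(\theta)_k=\theta(\theta+1)\cdots(\theta+k-1)$, so that $(\theta)_k\,e^{-z}=z^ke^{-z}$. Acting on Eq.~(\ref{G}) with $D(\theta)=\sum_kd_k(\theta)_k$ gives
\begin{equation}
\Psi(0)=\int_0^\infty\frac{ds}{s}\,\Delta(s)\,\rho(s)+\delta_{QCD}\,,\qquad
\delta_{QCD}=D(\theta)\,G(M^2)\,.\label{sr}
\end{equation}
We work at $M^2=2\;\mbox{GeV}^2$, within the window used in \cite{CK}, and choose
\begin{align}
\Delta_-(s)&=e^{-z}\Big(1-z+\frac{z^2}{6}\Big)^2\,,\\
\Delta_+(s)&=e^{-z}\Big(1-\frac{5z}{4}\Big)\Big(1-\frac z2+\frac{z^2}{20}\Big)^2\,.
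\end{align}
The first kernel is never negative. The second is never positive above $s_c=1.6\;\mbox{GeV}^2$. Since $\rho\geq0$, dropping the region $s>s_c$ from Eq.~(\ref{sr}) yields
\begin{equation}
\Psi_-\leq\Psi(0)\leq\Psi_+\,,\label{bounds}
\end{equation}
where
\begin{equation}
\Psi_\pm=f_K^2M_K^2\,\Delta_\pm(M_K^2)+\frac12\int_0^{s_c}\frac{ds}{s}\,\Delta_\pm(s)\,\big[\eta\,\rho_S(s)+\rho_P(s)\big]+\delta^\pm_{QCD}\,.\label{psipm}
\end{equation}
Here $\rho_S$ is the scalar spectral function, and $\rho_P$ is the pseudoscalar one without the kaon pole. The double zeros have been placed to make the interval narrow, but the inequalities hold wherever they lie. This is the classical Chebyshev--Markov construction \cite{KN}. Positivity has long been used to bound quark masses \cite{LRT}, and has recently been used to bound spectral weights in glueball sum rules \cite{KY}.

We begin with the QCD side. By Eq.~(\ref{ode}), $D(\theta)G=G-M^2p(\theta)F$, where $p(\theta)=\sum_{k\geq1}d_k(\theta+2)_{k-1}$. Explicitly,
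\begin{align}
p_-&=-\tfrac23+\tfrac7{18}\,\theta-\tfrac1{12}\,\theta^2+\tfrac1{36}\,\theta^3\,,\\
p_+&=-0.79+0.37125\,\theta-0.124375\,\theta^2+0.02125\,\theta^3-0.003125\,\theta^4\,.
\end{align}
The PV integrals needed for $G$ are
\begin{align}
e_\lambda&\equiv\frac{y^\lambda}{\Gamma(\lambda)}\;\mbox{PV}\!\int_0^\infty du\,\frac{e^{-uy}u^{\lambda-1}}{1-u}\nonumber\\
&=e^{-y}\Big[\sum_{k=0}^\infty\frac{y^{k+1}}{k!\,(k+1-\lambda)}+\frac{\pi\cot\pi\lambda}{\Gamma(\lambda)}\,y^\lambda\Big]\,.
\end{align}
To verify the second form, note that both sides obey $(1+d/dy)(y^{-\lambda}e_\lambda)=y^{-\lambda}$. For $0<\lambda<1$ they give the same $y^{-\lambda}e_\lambda$ as $y\to0$, and other values of $\lambda$ follow by analytic continuation. Only $e_\nu$ has to be summed, because $e_{\lambda+1}=y(e_\lambda-1)/\lambda$. Integrating each term of Eq.~(\ref{f}) once by parts, we obtain
\begin{equation}
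\delta^\pm_{PQCD}=-\,CM^2y^{-g}\sum_nf_n\,y^{-n}K_n^\pm\,,\label{dpt}
\end{equation}
with
\begin{equation}
K_n^\pm=J_n+y^{g+n}\,p_\pm(\theta)\,y^{-g-n}\,,\qquad
J_n=1+\frac{g+n}{y}\;e_{\nu+n+1}\,.
\end{equation}
The pole at $u=1$ is now treated exactly. Only the series for $F$, which is free of it, is truncated.

The power corrections are small. We take them from \cite{CDPS} and from Eqs.~(13)--(23) of \cite{CK}, keeping the terms that survive in $\Psi$. Set $\ell=\ln(M^2/\mu^2)$ and $A=3m_+^2m_s^2/(4\pi^2)$. The quartic mass term $G_2$ is fixed by
\begin{align}
G_2|_{\ell=0}&=-A\,(1.577+3.980\,a)\,,\nonumber\\
\theta\,G_2&=A\,\big[1+(7.642-4\ell)\,a+(51.09-62.93\,\ell+12.5\,\ell^2)\,a^2\big]\,.
\end{align}
We evaluate it at $\mu^2=M^2$. We then evolve to $\mu=2$ GeV with $d\Psi(0)/d\ln\mu^2\simeq-A(1+4a/3)$, which adds $-0.006\times10^{-3}\;\mbox{GeV}^4$. The condensate terms are
\begin{align}
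G_4&=\frac{m_+^2}{2M^2}\Big[-\frac{I_G}{9}\,(1+4.877\,a)+m_s\langle\bar ss\rangle\,(1+5.266\,a)\Big]\,,\nonumber\\
I_G&=-\frac94\Big(1+\frac{16}9a\Big)\Big\langle\frac{\alpha_s}{\pi}G^2\Big\rangle+4a\Big(1+\frac{91}{24}a\Big)\,m_s\langle\bar ss\rangle\,,\nonumber\\
G_6&=-\frac{8\pi^2a\,m_+^2}{27M^4}\,\big(\langle\bar qq\rangle^2+\langle\bar ss\rangle^2\big)\,,
\end{align}
where negligible $m_s^6$ terms are omitted and $G_6$ assumes vacuum saturation. We neglect the logarithmic running of $G_4$ and $G_6$. The kernels $\Delta_-$ ($\Delta_+$) then multiply $G_4$ by $D(-1)=3$ ($3.25$), and $G_6$ by $D(-2)=7.67$ ($8.70$).

On the hadronic side, information is needed only below $\sqrt{s_c}=1.26$ GeV. There the scalar channel is elastic to a good approximation \cite{LASS}, and
\begin{equation}
\rho_S(s)=\frac{3\,s_+s_-}{32\pi^2}\,\frac{\sqrt{(s-s_+)(s-s_-)}}{s}\;|f_{K\pi}(s)|^2\,,\qquad s_\pm=(M_K\pm M_\pi)^2\,.
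\end{equation}
For the scalar form factor we use the effective range form
\begin{equation}
f_{K\pi}(s)=\frac{1.67}{1+0.70\,k+0.71\,k^2}\,,\qquad k=\frac{\sqrt{s_+-s}}{1\;\mbox{GeV}}\,.
\end{equation}
It has no zeros or poles on the physical sheet, and so it is the Omn\`es solution for its own phase. Its three parameters reproduce four known quantities. It gives $f_{K\pi}(0)=0.970$, the lattice value \cite{FLAG}. It gives $1.185$ at the Callan--Treiman point, where $1.19$ is expected. Its phase passes through $90^\circ$ at 1.34 GeV, as the data do \cite{LASS}. Finally, its scattering length is $0.24/M_{\pi^+}$, compared with $(0.224\pm0.022)/M_{\pi^+}$ \cite{BDM}. We assign an error of 25\% to the integrals over $\rho_S$. Simpson's rule with six steps in $\sqrt{s-s_+}$ is sufficient to evaluate them.

The pseudoscalar continuum starts at $s_3=(M_K+2M_\pi)^2$. In $\Psi_-$ we drop it, which can only weaken the bound. In $\Psi_+$ we assume the ceiling
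\begin{equation}
\rho_P(s)\leq1.5\times10^{-3}\;\mbox{GeV}^2\;(s-s_3)\,,\qquad s_3\leq s\leq s_c\,.\label{ceil}
\end{equation}
This is generous. Three-body phase space opens only as $(s-s_3)^2$. Also, from $0.8\;\mbox{GeV}^2$ to $s_c$ the ceiling lies above the $K(1460)$ tail of \cite{CK}, which has no threshold suppression at all. Doubling the ceiling would raise the upper bound on $R_{su}$ by $0.012$.

\section{Results}

We use the three-flavour lattice averages \cite{FLAG}
\begin{equation}
\overline m_s(2\;\mbox{GeV})=92.4\pm1.0\;\mbox{MeV},\quad r=27.42\pm0.12,\quad \Lambda=338\pm10\;\mbox{MeV},
\end{equation}
and the isospin-symmetric values $M_\pi=135.0$ MeV, $M_K=494.6$ MeV, $\sqrt2f_\pi=130.5$ MeV and $f_K/f_\pi=1.195\pm0.004$. They imply $a(4\;\mbox{GeV}^2)=0.0944$, $\hat m=127.5$ MeV and $C=1.143\times10^{-3}\;\mbox{GeV}^2$. For the gluon condensate we take $0.012\pm0.012\;\mbox{GeV}^4$. In $G_4$ and $G_6$ we use the self-consistent value $m_s\langle\bar ss\rangle=-1.98\times10^{-3}\;\mbox{GeV}^4$.

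At $M^2=2\;\mbox{GeV}^2$ one has $y=3.9475$, $a=0.1160$, $m_+^2=0.01158\;\mbox{GeV}^2$ and $e_\nu=1.6954$. The terms of Eq.~(\ref{dpt}) are listed in Table~1. The five-loop term is five times smaller than in Eq.~(\ref{div}), and it is smaller than the four-loop one. In the central value we include the geometric estimate $f_5=f_4^2/f_3\simeq24$. Omitting it would lower $R_{su}$ by $0.025$. As truncation error we take the whole five-loop term, which is twice as large.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|rrrr|rr}
$n$&$f_ny^{-n}$&$J_n$&$K_n^-$&$K_n^+$&$\delta^-_{PQCD}$&$\delta^+_{PQCD}$\\ \hline
0&1.0000&1.368&0.570&0.444&$-0.385$&$-0.300$\\
1&0.7444&1.448&0.475&0.339&$-0.239$&$-0.170$\\
2&0.4477&0.949&$-0.231$&$-0.388$&0.070&0.117\\
3&0.1986&0.111&$-1.315$&$-1.504$&0.176&0.201\\
4&0.0699&$-0.637$&$-2.354$&$-2.589$&0.111&0.122\\
5 (estimate)&0.0250&$-1.047$&$-3.104$&$-3.403$&0.052&0.057
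\end{tabular}
\caption{The series (\ref{dpt}) term by term; row $n$ corresponds to $n+1$ loops. The last two columns are in units of $10^{-3}\;\mbox{GeV}^4$, in which $CM^2y^{-g}=0.6745$.}
\end{center}
\end{table}

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|rr}
&lower bound&upper bound\\ \hline
kaon pole&2.039&1.968\\
$K\pi$ below $s_c$&0.201&0.158\\
pseudoscalar continuum below $s_c$&0&0.027\\
PQCD&$-0.214$&0.028\\
quartic mass term&$-0.062$&$-0.067$\\
dimension four&0.024&0.025\\
dimension six&$-0.006$&$-0.007$\\ \hline
total (summed before rounding)&1.981&2.134
\end{tabular}
\caption{Contributions to the bounds on $\Psi(0)$ at $\mu=2$ GeV, in units of $10^{-3}\;\mbox{GeV}^4$.}
\end{center}
\end{table}

All contributions to Eq.~(\ref{psipm}) are collected in Table~2. Both bounds are dominated by the kaon pole.

To convert them into bounds on $R_{su}$ we need $\delta_\pi$ in the same prescription. Applying Eq.~(\ref{sr}) with $\Delta_-$ to the non-strange pseudoscalar correlator gives
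\begin{equation}
\delta_\pi=1-\Delta_-(M_\pi^2)-\frac{2X}{(r+1)^2f_\pi^2M_\pi^2}=0.027-\frac{16\,X}{\mbox{GeV}^4}\,.
\end{equation}
Here $X$ is the sum of the QCD and continuum terms, rescaled to the mass factor $m_+^2$. We allow $|X|\leq0.5\times10^{-3}\;\mbox{GeV}^4$, more than twice any non-pole entry of Table~2. Hence $\delta_\pi=0.027\pm0.008$. For central values of the inputs, Eqs.~(\ref{R}) and (\ref{bounds}) now give
\begin{equation}
0.926\;\leq\;R_{su}\;\leq\;0.995\,.\label{interval}
\end{equation}
This interval covers every non-negative spectral function above $s_c$ that is compatible with the OPE.

The interval as a whole is subject to the following uncertainties in $R_{su}$:
\begin{center}
\begin{tabular}{lr}
truncation of PQCD (the five-loop term)&0.052\\
$\Lambda$&0.038\\
gluon condensate (100\%) and running of $G_4$&0.027\\
$K\pi$ integral (25\%)&0.020\\
quartic mass term (50\%)&0.013\\
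dimension six (300\%)&0.009\\
$\delta_\pi$, $f_K/f_\pi$, $r$ and $m_s$&0.011
\end{tabular}
\end{center}
The second entry follows from $\partial\delta^\pm_{PQCD}/\partial\ln\Lambda^2=(1-\theta)\,\delta^\pm_{PQCD}\simeq1.4\times10^{-3}\;\mbox{GeV}^4$. The strange quark mass, which limited the accuracy of \cite{DNS}, now hardly matters, because it multiplies a small term. The sum in quadrature is $0.075$. Combining this with the half-width $0.034$ of Eq.~(\ref{interval}), we arrive at
\begin{equation}
R_{su}=0.96\pm0.08\qquad(\overline{MS},\;\mbox{PV},\;\mu=2\;\mbox{GeV})\,.\label{main}
\end{equation}
If the $K\pi$ term is also dropped, the kaon pole and positivity give $R_{su}\geq0.84\pm0.07$.

Every $M^2$ at which the OPE holds gives a valid inequality, so no stability plateau is required. The bounds must, however, be mutually compatible. Repeating the calculation with $\Delta_-$ at $M^2=2.5$ and $1.6\;\mbox{GeV}^2$ gives $R_{su}\geq0.89$ and $R_{su}\geq0.96$, respectively. Both lie below the upper bound in Eq.~(\ref{interval}).

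The two channels can also be treated separately. The odd condensate terms of \cite{CK} then contribute $\pm0.10\times10^{-3}\;\mbox{GeV}^4$. Without instantons, $\psi_5$ gives $0.82\leq R_{su}\leq0.90$ and $\psi$ gives $1.02\leq R_{su}\leq1.08$. The two are reconciled by a further odd term of $(0.13\mbox{--}0.29)\times10^{-3}\;\mbox{GeV}^4$, positive in the pseudoscalar channel. This is the sign of the direct instanton contribution \cite{INST}, and such a term cancels in $\Psi$ whatever its size. Effects beyond the OPE that are equal in the two channels have been neglected.

We now compare with earlier work. The difference between Eq.~(\ref{main}) and the value $0.6\pm0.1$ of \cite{DNS} matches the shift of about $0.4$ caused by the growing terms in Eq.~(\ref{div}). Our error is smaller than theirs, although it also includes the truncation, quark mass and hadronic uncertainties. The lattice values $1.08\pm0.16$ and $1.14\pm0.13$ agree with Eq.~(\ref{main}) and have larger errors. They rely on low-order perturbative subtractions, so a sharper comparison would require their conversion to the PV prescription. The heavy baryon result \cite{ANN} has a smaller quoted error than ours. However, it specifies no prescription, and its $\pm0.03$ does not include Eq.~(\ref{ambR}).

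Equations (\ref{ward}), (\ref{gmor}) and (\ref{main}) give, at $\mu=2$ GeV,
\begin{align}
\langle\bar ss\rangle&=-(278\pm8\;\mbox{MeV})^3\,,&
\delta_K&=0.29\pm0.03\,,\nonumber\\
\psi_5(0)&=(4.21\pm0.18)\times10^{-3}\;\mbox{GeV}^4\,,&
\psi(0)&=(-0.08\pm0.17)\times10^{-3}\;\mbox{GeV}^4\,.
\end{align}
The truncated series gave $\psi_5(0)=(2.8\pm0.3)\times10^{-3}\;\mbox{GeV}^4$ and $\delta_K=0.55\pm0.05$ \cite{BORDES}. The difference in $\psi_5(0)$ is again of the size of the last three terms of Eq.~(\ref{div}). Finally, Eq.~(\ref{chpt}) yields
\begin{equation}
2L_8^r+H_2^r=-(1.0\pm0.4)\times10^{-3}\,,
\end{equation}
where the error does not include higher chiral orders.

\section{Conclusions}

The minimally subtracted strange quark condensate has a renormalon ambiguity, whose normalization we have obtained from the five-loop correlator as $N=4.2\pm0.1$. It corresponds to $\pm0.24$ in $R_{su}$, and at the scales used in sum rules the series already grows beyond two loops. Adding further loops without resummation therefore drives the extracted ratio downwards. This accounts for the gap between the five-loop sum rule results and lattice QCD.

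With the principal value prescription, and with two kernels of definite sign, we find $R_{su}=0.96\pm0.08$. So defined, the strange and light condensates are equal within errors, and the correction to the kaon GMOR relation is about half the value found in \cite{BORDES}. The bounds on $\Psi(0)$ rest on the OPE at $M^2=2\;\mbox{GeV}^2$, on the kaon pole, on the elastic $K\pi$ form factor, and on the ceiling (\ref{ceil}). They do not assume local duality or any shape for the spectrum above $1.6\;\mbox{GeV}^2$. The largest remaining errors come from the unknown six-loop term and from $\Lambda$, and both can be reduced without new hadronic data.

\end{document}
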